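\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\NC}{\mathsf{NC}^0}
\newcommand{\polylog}{\mathsf{polylog}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\tp}{\mathsf T}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cor}{cor}

\title{Wigner Negativity Suffices for\\ Shallow Quantum Advantage}
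\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $\rho$ be any state of $p$-dimensional qudits whose Wigner function takes a negative value. We prove that constant-depth Clifford circuits with copies of $\rho$ solve a search problem on which polynomial-size $\AC[p]$ circuits succeed with probability at most $\exp(-n^{1/3}/\polylog(n))$. Negativity, or equivalently contextuality, is known to be necessary, so this characterizes the states that give such an advantage. The advantage survives a constant rate of local stochastic noise on a planar grid. A noise-tolerant separation from $\AC[p]$ was previously known only for $p=2$. The lower bound comes from a general theorem: low-degree polynomials obey every two-player Bell inequality, up to a small error, when the questions are hidden as parities.
\end{abstract}

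\section{Introduction}\label{sec:intro}

Identifying the resource behind quantum advantage is a basic goal of quantum computing. For qudits of odd prime dimension $p$ there is a natural candidate. Every state $\rho$ of $K$ qudits has a \emph{Wigner function} $W_\rho\colon\F_p^{2K}\to\mathbb R$, which sums to one but may take negative values~\cite{Gro06}. Clifford circuits acting on states with nonnegative Wigner functions can be simulated classically~\cite{VFGE12,ME12}. Howard, Wallman, Veitch, and Emerson~\cite{HWVE14} showed that negativity amounts to contextuality of stabilizer measurements (see also~\cite{DOB17}). They asked whether this necessary resource is also sufficient. They posed the question for universal computation. We study it for constant-depth circuits, where quantum advantage can be proved without assumptions.

A \emph{shallow Clifford circuit with ancilla $\rho$} starts from copies of $\ket0$ and of $\rho$, applies a constant number of layers of one- and two-qudit Clifford gates, and measures in the computational basis. A gate may be switched on or off by an input bit, and each input bit controls $O(1)$ gates. We compare these circuits with $\AC[p]$ circuits, which have constant depth and unbounded fan-in AND, OR, and $\mathrm{MOD}_p$ gates, as well as NOT gates.

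Bravyi, Gosset, and K\"onig~\cite{BGK18} found a search problem that separates shallow quantum circuits from $\NC$, and Bene Watts, Kothari, Schaeffer, and Tal~\cite{BKST19} extended the separation to $\AC$. Very recently, de Oliveira and Hsieh~\cite{dOH26} and Caha and Coiteux-Roy~\cite{CC26} reached $\AC[p]$ for every prime $p$. For odd $p$, both constructions use specially designed non-Clifford measurements, and both are noiseless. A general method for deriving shallow separations from contextuality was given by Aasn{\ae}ss~\cite{Aas22}. It rests on light cones, and so applies to classical circuits of bounded fan-in.

We show that every state with a negative Wigner value defeats $\AC[p]$, however mixed the state and however small the negative value.

\begin{maintheorem}\label{thm:main}
Let $p$ be an odd prime and let $\rho$ be a state of finitely many $p$-dimensional qudits such that $W_\rho$ takes a negative value. There is a search problem on $n$-bit inputs, with solutions checkable in polynomial time, such that:
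\begin{enumerate}
\item A shallow Clifford circuit with ancilla $\rho$, acting on nearest neighbors in a line of $O(n)$ qudits, solves it on every input with probability $1-\exp(-\Omega(n^{1/3}))$.
\item Every $\AC[p]$ circuit of depth $\Delta$ and size $S\ge2$ solves it on a uniformly random input with probability at most
\[
4\exp\left(-\Omega\left(\frac{n^{1/3}}{(\log S)^{\Delta}}\right)\right).
\]
\end{enumerate}
The implied constants depend only on $p$ and $\rho$, and in the second item also on $\Delta$.
\end{maintheorem}

The hypothesis cannot be weakened. If $W_\rho\ge0$, the simulation of~\cite{VFGE12,ME12} draws a phase-space point for each ancilla and applies one affine map per gate. For a shallow circuit, a randomized $\AC$ circuit can do this to within statistical distance $2^{-n}$. Hence shallow Clifford circuits with ancilla $\rho$ outperform $\AC[p]$ if and only if $W_\rho$ takes a negative value, and the same holds with $\AC$ in place of $\AC[p]$. The proof does not distill $\rho$, and we make no claim about universal computation.

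The lower bound is an instance of a general result about polynomials (Theorem~\ref{thm:local}). Two players hold long strings whose block parities are their questions. Each may use their own string arbitrarily, and may read the other's whole string through low-degree polynomials. We prove that their answers are close to those of players who share randomness and never communicate. This takes the place of the light-cone argument for circuits that have no useful light cones.

\paragraph{Applications.}
Our main application is to noise. Noisy shallow quantum circuits were separated from $\NC$ in~\cite{BGKT20}. Noisy planar circuits were separated from $\AC$ in~\cite{CKP26} and from $\AC[2]$ in~\cite{CC26}. These results protect \emph{qubit} Clifford circuits. In odd dimension Clifford circuits alone give no advantage, so the same route is closed. Noisy qudit circuits have been separated from biased threshold circuits~\cite{dOSMH25}, but that class does not contain $\mathrm{MOD}_p$. We show that for every odd prime $p$, planar constant-depth circuits under a constant rate of local stochastic noise solve a problem that is exponentially hard on average for $\AC[p]$. Again any ancilla with a negative Wigner value will do. Together with~\cite{CC26}, this gives a noise-tolerant planar separation for every prime. See Section~\ref{subsec:noise}.

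Theorem~\ref{thm:main} also shows that adding any single non-Clifford gate to the Clifford gates gives a separation from $\AC[p]$. Moreover, the classical circuit may be given $n^{1/3}/\polylog(n)$ gates of arbitrary type. See Section~\ref{subsec:gates}.

\paragraph{Paper organization.}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The applications are in Section~\ref{sec:applications}, and Section~\ref{sec:open} lists open problems.

\section{Proof Overview}\label{sec:overview}

We turn negativity into the violation of a Bell inequality, hide the questions of the Bell test in parities, and prove that polynomials cannot violate the inequality.

\paragraph{From negativity to a search problem.}
On questions $s$ and $t$, Alice and Bob choose states $\alpha_s$ and $\beta_t$ from fixed lists. Alice's list contains $\rho$, and all other entries are stabilizer states. A Bell measurement of $\alpha_s\otimes\beta_t^\tp$ returns a phase-space point $z$. Suppose that $z$ could be produced as $a(s)-b(t)$ for a random pair of functions $a,b$. The stabilizer entries force all the values $b(t)$ to come from one point of phase space. The entry $\rho$ then forces $W_\rho$ to be a probability distribution. So negativity violates a Bell inequality.

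We encode $s$ by the block parities of a long string $x$, and $t$ by those of a string $y$. Each bit of $x$ controls a permutation of Alice's list, and the product of these permutations moves $\alpha_s$ to the front. Teleportation applies all the permutations in parallel. It leaves a correction that depends on $x$ in a complicated way, but is \emph{linear} in the measurement outcomes. Bob's side is the same. The outcome of the Bell test thus has the form $\mathbf a(x,w)-\mathbf b(y,w)$, where $w$ is the output of the circuit and both maps are linear in $w$.

If an $\AC[p]$ circuit produces $w$, we may take $w$ to be a low-degree function of $(x,y)$. Then $A=\mathbf a(x,w)$ has low degree in $y$, and $B=\mathbf b(y,w)$ has low degree in $x$.

\paragraph{Why hardness of parity is not enough.}
Smolensky's theorem~\cite{Smo87} shows that $A$ is almost independent of $t$ and that $B$ is almost independent of $s$. But quantum strategies have this no-signaling property too. The gap between no-signaling and locality is familiar in cryptography under the name of spooky interactions~\cite{DLNNR04}. Under standard assumptions, some secure encodings of the questions do allow nonlocal answers~\cite{DHRW16}. We therefore need more about parity than its hardness.

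\paragraph{One vector space for all questions.}
Let $\Omega_{s,t}$ be the set of inputs that encode $(s,t)$. Let $\cZ$ be the space of polynomials whose degree in each block is slightly below half the block length. By Smolensky's interpolation argument, $\cZ$ embeds into the space of functions on each $\Omega_{s,t}$, and nearly fills it. Probabilities can then be read off from dimensions.

Consider the subspace of $\cZ$ that vanishes on the part of $\Omega_{s,t}$ where $A=a$. Since $A$ has low degree in $y$, this subspace is \emph{the same for every $t$}. So Alice's strategy becomes a family of subspaces of $\cZ$ indexed by her own questions and answers, and so does Bob's.

\paragraph{The hidden variable.}
Alice's subspaces for different questions need not be coordinate subspaces in a common basis. We use a chain in place of a basis. As in the Schreier refinement theorem, sums and intersections of her subspaces give a chain in $\cZ$, each step of which has a definite answer to each of her questions. The hidden variable is a step of the chain, chosen with probability proportional to its dimension. Bob answers according to how that dimension splits among his outcomes. Submodularity of rank controls the error.

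The argument still works after conditioning on any nonempty event of low degree, however unlikely. This lets us treat many parallel copies of the test one at a time, and gives an exponentially small success probability.

\section{Proof of Main Result}\label{sec:proof}

Throughout, $p$ is an odd prime, $\F=\F_p$, and $\omega=e^{2\pi i/p}$. The degree of a function from a Boolean cube to $\F$ is that of its multilinear polynomial. A \emph{register} consists of $K$ qudits, and $\rho$ is a state of one register. Wigner functions multiply under tensor products, so by appending $\ket0$ to $\rho$ we may assume that $K\ge2$. Constants may depend on $p$ and $\rho$.

\subsection{A Bell Inequality from Negativity}\label{subsec:bell}

The phase space of a register is $V=\F^K\times\F^K$. For $v=(\xi,\zeta)$ and $v'=(\xi',\zeta')$, put $[v,v']=\zeta\cdot\xi'-\xi\cdot\zeta'$ and $\bar v=(-\xi,\zeta)$. The \emph{Weyl operators} are
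\[
P_v\ket j=\omega^{\zeta\cdot j+\xi\cdot\zeta/2}\ket{j+\xi}\qquad(j\in\F^K).
\]
They satisfy $P_vP_{v'}=\omega^{[v,v']/2}P_{v+v'}$, $P_v^\dagger=P_{-v}$, and $P_v^\tp=P_{\bar v}$. With $\Pi\ket j=\ket{-j}$, the Wigner function of a state $\alpha$ is
\[
W_\alpha(v)=p^{-K}\Tr(\alpha P_v\Pi P_{-v}).
\]
A \emph{Lagrangian} is a $K$-dimensional subspace of $V$ on which $[\cdot,\cdot]$ vanishes. It equals its own orthogonal complement, and any two vectors with $[u,u']=0$ lie in a common Lagrangian. We use the following standard facts~\cite{Gro06}.
\begin{itemize}
\item $W_\alpha$ is real and sums to one, and $W_{P_v\alpha P_{-v}}(u)=W_\alpha(u-v)$.
\item $\Tr(\alpha\beta)=p^K\sum_uW_\alpha(u)W_\beta(u)$.
\item For a Lagrangian $L$, the operator $\sigma_L=p^{-K}\sum_{u\in L}P_u$ is a pure stabilizer state, and its Wigner function is the uniform distribution on $L$.
\end{itemize}

Let $\ket\Phi=p^{-K/2}\sum_j\ket j\ket j$. The \emph{Bell measurement} of two registers is the measurement in the basis $(P_z\otimes I)\ket\Phi$, $z\in V$. To perform it, subtract the second register from the first, and measure the first in the computational basis and the second in the Fourier basis. On $\alpha\otimes\beta^\tp$, the outcome $z$ has probability
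\begin{equation}\label{eq:bell}
p^{-K}\Tr(P_{-z}\alpha P_z\beta)=\sum_{u\in V}W_\alpha(u+z)W_\beta(u).
\end{equation}

Fix $r$ such that $2^r$ exceeds the number of Lagrangians. Let $(\alpha_s)_{s\in\zo^r}$ list $\rho$ and all the states $\sigma_L$. Let $(\beta_t)_{t\in\zo^r}$ list all the states $\sigma_L$. Repetitions are allowed. Write $\mu_{s,t}$ for the distribution~\eqref{eq:bell} with $\alpha=\alpha_s$ and $\beta=\beta_t$.

The next lemma converts contextuality into nonlocality, in the spirit of~\cite{Cab21}. The linearity step in its proof is due to Delfosse, Okay, Bermejo-Vega, Browne, and Raussendorf~\cite{DOB17}.

\begin{lemma}[Bell Inequality]\label{lem:bell}
There are a rational $\gamma\in(0,1)$ and rational-valued functions $\varphi_{s,t}\colon V\to[-1,1]$ such that:
\begin{enumerate}
\item $\E_{z\sim\mu_{s,t}}[\varphi_{s,t}(z)]\ge0$ for all $s,t\in\zo^r$.
\item $\E_{s,t}[\varphi_{s,t}(a(s)-b(t))]\le-\gamma$ for all $a,b\colon\zo^r\to V$, where $s,t$ are uniform and independent.
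\end{enumerate}
\end{lemma}

\begin{proof}
We first show that no random pair of functions $(a,b)$ has $a(s)-b(t)\sim\mu_{s,t}$ for all $s,t$. Suppose there is one. Fix an occurrence of each state in each list. Write $a_L$ and $b_L$ for the values of $a$ and $b$ at $\sigma_L$, and $a_*$ for the value of $a$ at $\rho$.

By~\eqref{eq:bell}, with probability one we have $a_L-b_{L'}\in L+L'$ for all $L,L'$. Subtracting the case $L'=L$ gives $b_L-b_{L'}\in L+L'$. Hence $[u,b_L]=[u,b_{L'}]$ for $u\in L\cap L'$, and we may define $\lambda(u)=[u,b_L]$ using any Lagrangian $L$ that contains $u$. This function is odd, and $\lambda(u+u')=\lambda(u)+\lambda(u')$ whenever $[u,u']=0$.

Now let $[u,u']\ne0$. Since $K\ge2$, the orthogonal complement of $\{u,u'\}$ is a nonzero symplectic space. It therefore contains $v,v'$ with $[v,v']=-[u,u']$. For either sign we have $[u\pm v,u'\pm v']=0$, and so
\begin{align*}
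\lambda(u+u')\pm\lambda(v+v')
&=\lambda\bigl((u\pm v)+(u'\pm v')\bigr)\\
&=\lambda(u)+\lambda(u')\pm\bigl(\lambda(v)+\lambda(v')\bigr).
\end{align*}
Adding the two equations and dividing by $2$ shows that $\lambda$ is additive on all of $V$. Thus $\lambda(u)=[u,b_*]$ for some $b_*\in V$, and $b_*-b_L\in L$ for every $L$.

Let $\nu$ be the distribution of $a_*-b_*$. For each coset $z+L$ of each Lagrangian,~\eqref{eq:bell} gives
\[
\nu(z+L)=\Pr[a_*-b_L\in z+L]=\sum_{u\in z+L}W_\rho(u).
\]
Every character $z\mapsto\omega^{[u,z]}$ of $V$ is constant on the cosets of some Lagrangian. So $\nu$ and $W_\rho$ have the same Fourier transform, and $W_\rho=\nu\ge0$. This is a contradiction.

The family $(\mu_{s,t})$ thus lies outside the convex hull of the finitely many families of point masses $(\delta_{a(s)-b(t)})$. A separating hyperplane gives functions $\psi_{s,t}\colon V\to\mathbb R$ and a rational $\gamma'>0$ such that, for all $a,b$,
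\[
\E_{s,t}[\psi_{s,t}(a(s)-b(t))]\le\E_{s,t}\ \E_{z\sim\mu_{s,t}}[\psi_{s,t}(z)]-2\gamma'.
\]
Subtract from each $\psi_{s,t}$ its mean under $\mu_{s,t}$. Round each value up to a rational number, changing it by at most $\gamma'$. Dividing the resulting functions and $\gamma'$ by a large integer proves the lemma.
\end{proof}

\subsection{The Search Problem}\label{subsec:problem}

Let $\ell=2m+1$ be odd. Split $x\in\zo^{r\ell}$ into $r$ blocks of $\ell$ bits, and let $h(x)\in\zo^r$ be the vector of parities of the blocks. We use chains of gate teleportations~\cite{GC99} to run the Bell test on the questions $h(x)$ and $h(y)$.

\begin{lemma}[Hidden Questions]\label{lem:circuit}
There is a shallow Clifford circuit with ancilla $\rho$ on a line of $O(\ell)$ qudits, with inputs $x,y\in\zo^{r\ell}$ and output $w\in\F^{O(\ell)}$, such that for every input
\[
\mathbf a(x,w)-\mathbf b(y,w)\sim\mu_{h(x),h(y)}.
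\]
Here $\mathbf a$ and $\mathbf b$ are polynomial-time computable maps into $V$ that are linear in $w$.
\end{lemma}

\begin{proof}
A \emph{bank} consists of $2^r$ registers, indexed by $u\in\zo^r$. Alice's chain consists of banks $\mathsf B_0,\mathsf B_1',\mathsf B_1,\dots,\mathsf B_{r\ell}',\mathsf B_{r\ell}$, in this order. Register $u$ of $\mathsf B_0$ is prepared in the state $\alpha_u$. For $i\ge1$, register $u$ of $\mathsf B_i'$ and register $u$ of $\mathsf B_i$ are prepared in the state $\ket\Phi$. The circuit then does the following for all $i\in[r\ell]$ in parallel.
\begin{enumerate}
\item If $x_i=1$ and $i$ lies in block $j$, permute the registers of $\mathsf B_{i-1}$ by flipping bit $j$ of their indices.
\item For each $u$, Bell-measure register $u$ of $\mathsf B_{i-1}$ with register $u$ of $\mathsf B_i'$. Call the outcome $z_{i,u}$.
\end{enumerate}
Different values of $i$ involve disjoint registers, so we may analyze them in order. A Bell measurement of the first two registers of $\ket\psi\ket\Phi$ has a uniform outcome $z$, and leaves $P_{-z}\ket\psi$ in the third register. The state $\alpha_{h(x)}$ therefore reaches $\mathsf B_i$ in register
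\[
u_i(x)=h(0,\dots,0,x_{i+1},\dots,x_{r\ell}).
\]
In the end, register $0^r$ of $\mathsf B_{r\ell}$ holds $P_{-v}\alpha_{h(x)}P_v$, where $v=\sum_iz_{i,u_i(x)}$.

Bob's chain is the mirror image of Alice's, with input $y$ and the stabilizer states $\beta_u^\tp$. It delivers
\[
P_{-v'}\beta_{h(y)}^\tp P_{v'}=\bigl(P_{\bar v'}\beta_{h(y)}P_{-\bar v'}\bigr)^\tp,
\]
where $v'$ is the corresponding sum of his outcomes. The circuit Bell-measures the two delivered registers, with outcome $z_0$. By~\eqref{eq:bell}, the point $z_0+v+\bar v'$ has distribution $\mu_{h(x),h(y)}$. Let $w$ be the list of all outcomes, and put $\mathbf a(x,w)=z_0+v$ and $\mathbf b(y,w)=-\bar v'$.

Banks have constant size, and every operation involves at most two adjacent banks. So nearest-neighbor gates and constant depth suffice.
\end{proof}

\begin{definition}[The Problem $\cR$]
Let $k=\lceil\sqrt\ell\,\rceil$. An input to $\cR$ consists of $k$ pairs $(x^i,y^i)$, and an output consists of $k$ strings $w^i$, as in Lemma~\ref{lem:circuit}. The \emph{score} of copy $i$ is
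\[
\varphi_i=\varphi_{h(x^i),h(y^i)}(z^i),\qquad\text{where }z^i=\mathbf a(x^i,w^i)-\mathbf b(y^i,w^i).
\]
The output is valid if $\frac1k\sum_i\varphi_i\ge-\gamma/2$.
\end{definition}

The input length is $n=2r\ell k$, so $\sqrt\ell=\Theta(n^{1/3})$. For other lengths, use the largest $\ell$ that fits and ignore the remaining bits. A Boolean circuit outputs each element of $\F$ as $\lceil\log_2p\rceil$ bits, read as an integer modulo $p$.

\subsection{Statement of the Locality Theorem and Its Corollaries}\label{subsec:statement}

Let $\Omega=\zo^{r\ell}\times\zo^{r\ell}$, and let the answers range over $[Q]=\{1,\dots,Q\}$.

\begin{definition}[Cross Degree, Local Distribution]
A pair $A,B\colon\Omega\to[Q]$ has \emph{cross degree} at most $D$ if the function $y\mapsto\mathbf 1[A(x,y)=a]$ has degree at most $D$ for all $x$ and $a$, and the function $x\mapsto\mathbf 1[B(x,y)=b]$ has degree at most $D$ for all $y$ and $b$.

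A distribution is \emph{local} if it is that of $(s,t,\mathsf a(s),\mathsf b(t))$, where $(\mathsf a,\mathsf b)$ is a random pair of functions $\zo^r\to[Q]$, and $(s,t)$ is uniform and independent of $(\mathsf a,\mathsf b)$.
\end{definition}

\begin{theorem}[Locality]\label{thm:local}
For all $r,Q\ge1$ there is a constant $C$ such that the following holds for every odd $\ell$ and every integer $D\ge0$. Let $A,B\colon\Omega\to[Q]$ have cross degree at most $D$. Let $E\subseteq\Omega$ be a nonempty set whose indicator has degree at most $D$. If $(x,y)$ is uniform in $E$, then
\[
\bigl(h(x),\,h(y),\,A(x,y),\,B(x,y)\bigr)
\]
is within statistical distance $CD/\sqrt\ell$ of a local distribution.
\end{theorem}

\begin{corollary}\label{cor:poly}
There is a constant $c>0$ with the following property. If each output symbol is a polynomial of degree at most $d\ge1$ in the input bits of $\cR$, then the output is valid on at most a $2\exp(-c\sqrt\ell/d)$ fraction of the inputs.
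\end{corollary}

We first derive the corollary and Theorem~\ref{thm:main} from Theorem~\ref{thm:local}.

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $C$ be the constant for $Q=|V|$. Choose $c_0\in(0,1]$ with $4CK(p-1)c_0\le\gamma/4$, and set
\[
g=\lfloor c_0\sqrt\ell/d\rfloor\le k,\qquad D=2K(p-1)gd,\qquad\theta=\gamma/8.
\]
We claim that every $I\subseteq[k]$ with $|I|\le g$ satisfies
\begin{equation}\label{eq:moment}
\E\Bigl[\prod_{i\in I}e^{\theta\varphi_i}\Bigr]\le e^{-5\gamma^2|I|/64}.
\end{equation}
Pick $i\in I$ and fix the inputs of all other copies. For $j\in I\setminus\{i\}$, the $2K$ coordinates of $z^j$ are now polynomials of degree at most $d$ in $(x^i,y^i)$, and they determine $\varphi_j$. Let $E$ be a nonempty level set of $(z^j)_{j\in I\setminus\{i\}}$. Since $\mathbf 1[f=0]=1-f^{p-1}$, the indicator of $E$ has degree at most $D$. By the same identity and linearity in $w^i$, the pair $\mathbf a(x^i,w^i)$, $\mathbf b(y^i,w^i)$ has cross degree at most $2K(p-1)d\le D$. Theorem~\ref{thm:local} and Lemma~\ref{lem:bell} give
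\[
\E[\varphi_i\mid E]\le-\gamma+2CD/\sqrt\ell\le-3\gamma/4.
\]
Using $e^u\le1+u+u^2$ for $|u|\le1$, we get
\[
\E[e^{\theta\varphi_i}\mid E]\le1-3\theta\gamma/4+\theta^2\le e^{-5\gamma^2/64}.
\]
The other factors in~\eqref{eq:moment} are constant on $E$. So~\eqref{eq:moment} follows by induction on $|I|$.

Let $\bar\varphi$ be the average score. Then $g\bar\varphi$ is the mean of $\sum_{i\in I}\varphi_i$ over all sets $I$ of size $g$. By convexity, $\E[e^{\theta g\bar\varphi}]\le e^{-5\gamma^2g/64}$. Markov's inequality yields
\[
\Pr[\bar\varphi\ge-\gamma/2]\le e^{\theta g\gamma/2-5\gamma^2g/64}=e^{-\gamma^2g/64}\le2\exp\left(-\frac{\gamma^2c_0\sqrt\ell}{64d}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Place $k$ copies of the circuit of Lemma~\ref{lem:circuit} side by side. On every input the scores are independent, lie in $[-1,1]$, and have nonnegative means. By Hoeffding's inequality, the output is invalid with probability at most $e^{-\gamma^2k/8}$.

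Now take an $\AC[p]$ circuit of depth $\Delta$ and size $S$. Apply the Razborov--Smolensky approximation~\cite{Raz87,Smo87} with error $1/(2S)$ per gate. It gives a random tuple of polynomials over $\F$, of degree at most
\[
d=\bigl((p-1)\lceil\log_2(2S)\rceil\bigr)^\Delta,
\]
that on each input equals the whole output of the circuit with probability at least $1/2$. Some fixed tuple therefore succeeds at least half as often as the circuit. The output symbols are linear in the output bits, so Corollary~\ref{cor:poly} bounds the success probability of the circuit by $4\exp(-c\sqrt\ell/d)$. Randomized circuits are covered by fixing their random bits.
\end{proof}

\paragraph{Comparison with previous separations.}
The closest construction is that of de Oliveira and Hsieh~\cite{dOH26}. It also uses a Clifford teleportation chain with a constant-size non-Clifford part, and it also analyzes the search problem directly by a rank argument. Their argument expands one particular winning condition in characters, and gives success probability $\exp(-\Omega(n^{1/(4\Delta)}))$ against a quantum circuit that never errs. For a barely negative $\rho$, it is not enough to know that classical strategies lose with some constant probability. We need the classical value of the game up to $o(1)$, and Theorem~\ref{thm:local} provides it for every fixed game.

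\paragraph{Organization.}
The rest of this section proves Theorem~\ref{thm:local}. Section~\ref{subsec:space} constructs the space $\cZ$. Section~\ref{subsec:count} states the key lemma and deduces the theorem from it. Section~\ref{subsec:chain} proves the key lemma.

\subsection{A Common Space for All Questions}\label{subsec:space}

Put $\delta=8rD/\sqrt\ell$. We may assume that $\delta\le1/2$, since otherwise the theorem holds with $C=16r$. In particular $m\ge2D$. Write
\[
\Omega_{s,t}=\{(x,y):h(x)=s,\ h(y)=t\},\qquad E_{s,t}=E\cap\Omega_{s,t}.
\]
Let $U_j$ be the space of functions $\Omega\to\F$ that have degree at most $j$ in each of the $2r$ blocks.

We recall Smolensky's interpolation argument~\cite{Smo87}, in the blockwise form used by Chattopadhyay, Hatami, Lee, Lovett, Tal, and Viola~\cite{CHLLTV26}. Since $p$ is odd, the characters $\prod_{i\in I}(1-2x_i)$, $I\subseteq[\ell]$, span the functions on one block. On the strings of a given parity, the characters of $I$ and of its complement agree up to a fixed sign. So the $2^{\ell-1}$ characters with $|I|\le m$ form a basis for the functions on these $2^{\ell-1}$ strings. Taking tensor products gives the following, for any number of blocks.
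\begin{quote}
$(*)$\quad Fix the parity of each block. A polynomial of degree at most $m$ in each block that vanishes on all strings with these parities is zero.
\end{quote}
Define
\[
\cZ=\{f\in U_{m-D}: f=0\text{ outside }E\},\qquad N=\dim\cZ.
\]

\begin{lemma}[Common Space]\label{lem:space}
The space $\cZ$ has the following properties.
\begin{enumerate}
\item For all $s,t$, restriction to $E_{s,t}$ is injective on $\cZ$, and $N\le|E_{s,t}|\le(1+2\delta)N$.
\item For all $s,a$, the subspace $\{f\in\cZ:f=0\text{ on }E_{s,t}\cap A^{-1}(a)\}$ does not depend on $t$.
\item For all $t,b$, the subspace $\{f\in\cZ:f=0\text{ on }E_{s,t}\cap B^{-1}(b)\}$ does not depend on $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f\in\cZ$ vanishes on $E_{s,t}$, then it vanishes on $\Omega_{s,t}$, and so $f=0$ by $(*)$. Hence $N\le|E_{s,t}|$.

The other inequality is a Hilbert function bound of the kind in~\cite{NW15}, and we prove it by averaging. By $(*)$, restriction to $\Omega_{s,t}$ is injective on $U_{m-2D}$. So there is a set $J\subseteq\Omega_{s,t}$ of size $\dim U_{m-2D}$ on which the functions in $U_{m-2D}$ take arbitrary values. Every binomial coefficient $\binom\ell j$ is at most $2^\ell/\sqrt\ell$, so
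\[
\frac{|J|}{|\Omega_{s,t}|}\ge\left(1-\frac{4D}{\sqrt\ell}\right)^{2r}\ge1-\delta.
\]
The group $\Omega_{0,0}$ acts transitively on $\Omega_{s,t}$ by bitwise XOR, and it preserves $U_{m-2D}$. Replacing $J$ by a suitable translate, we may assume that $|J\cap E|\ge(1-\delta)|E_{s,t}|$. The functions $\mathbf 1_E\cdot f$ with $f\in U_{m-2D}$ lie in $\cZ$ and take arbitrary values on $J\cap E$. Thus $N\ge(1-\delta)|E_{s,t}|$. The first item follows because $\delta\le1/2$.

For the second item, let $f\in\cZ$ vanish on $E_{s,t}\cap A^{-1}(a)$, and fix $x$ with $h(x)=s$. The function
\[
y\longmapsto f(x,y)\cdot\mathbf 1[A(x,y)=a]
\]
has degree at most $m$ in each block of $y$, and vanishes whenever $h(y)=t$. By $(*)$ it vanishes for every $y$. So $f$ vanishes on $E_{s,t'}\cap A^{-1}(a)$ for every $t'$. The third item is symmetric.
\end{proof}

\subsection{Proof of the Locality Theorem}\label{subsec:count}

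Since $E$ is nonempty, Lemma~\ref{lem:space} gives $N>0$. Let $n_{s,t}(a,b)$ be the number of points of $E_{s,t}$ at which $A=a$ and $B=b$. The key lemma says that a hidden variable explains these counts.

\begin{lemma}[Hidden Variable]\label{lem:hidden}
There are a constant $C'=C'(r,Q)$ and a random pair of functions $\mathsf a,\mathsf b\colon\zo^r\to[Q]$ such that for all $s,t$,
\[
\sum_{a,b}\bigl|\,n_{s,t}(a,b)-N\Pr[\mathsf a(s)=a,\ \mathsf b(t)=b]\,\bigr|\le C'\delta N.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The distribution in the theorem gives $(s,t,a,b)$ probability $n_{s,t}(a,b)/|E|$. By Lemma~\ref{lem:space},
\[
4^rN\le|E|\le(1+2\delta)4^rN.
\]
So replacing the denominator $|E|$ by $4^rN$ moves this vector by at most $2\delta$ in $L_1$ norm. By Lemma~\ref{lem:hidden}, the new vector is within $C'\delta$ in $L_1$ norm of the local distribution defined by $(\mathsf a,\mathsf b)$. The statistical distance is therefore at most $(1+C'/2)\delta=O(D/\sqrt\ell)$.
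\end{proof}

\subsection{Proof of the Hidden Variable Lemma}\label{subsec:chain}

We describe Alice by subspaces of $\cZ$, and Bob by rank functions on the subspaces of $\cZ$.

\begin{definition}[Flags, Ranks, Defect]
For $0\le a\le Q$, let $F_{s,a}$ be the space of $f\in\cZ$ that vanish at every point of $E_{s,t}$ where $A>a$. For a subspace $Y\subseteq\cZ$, let $\rk_{t,b}(Y)$ be the dimension of the restriction of $Y$ to $E_{s,t}\cap B^{-1}(b)$. The \emph{defect} of $Y$ is
\[
\df_t(Y)=\sum_{b\in[Q]}\rk_{t,b}(Y)-\dim Y.
\]
\end{definition}

By Lemma~\ref{lem:space}, $F_{s,a}$ does not depend on $t$, and $\rk_{t,b}$ does not depend on $s$. Injectivity of restriction gives $\df_t(Y)\ge0$ and
\[
0=F_{s,0}\subseteq F_{s,1}\subseteq\dots\subseteq F_{s,Q}=\cZ.
\]
The dimension of the image of a subspace under a fixed linear map is monotone and submodular. In particular,
\begin{equation}\label{eq:submodular}
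\rk_{t,b}(Y+Y')+\rk_{t,b}(Y\cap Y')\le\rk_{t,b}(Y)+\rk_{t,b}(Y').
\end{equation}
Dimension itself satisfies this with equality. Since defects are nonnegative, it follows that
\begin{equation}\label{eq:defect}
\max\{\df_t(Y+Y'),\ \df_t(Y\cap Y')\}\le\df_t(Y)+\df_t(Y').
\end{equation}

Write $\varepsilon=2\delta N$ and $n_{s,t}(\le a,b)=\sum_{a'\le a}n_{s,t}(a',b)$. Restricted to $E_{s,t}$, the functions in $F_{s,a}$ are supported where $A\le a$. The space $F_{s,a}$ is cut out of $\cZ$ by one linear condition for each other point of $E_{s,t}$, and $N\ge|E_{s,t}|-\varepsilon$. Hence
\begin{equation}\label{eq:flag}
\rk_{t,b}(F_{s,a})\le n_{s,t}(\le a,b),\qquad
\dim F_{s,a}\ge\sum_bn_{s,t}(\le a,b)-\varepsilon.
\end{equation}
In particular, $\df_t(F_{s,a})\le\varepsilon$ for all $s,t,a$.

\begin{lemma}[Common Refinement]\label{lem:refine}
Let $M=Q^{2^r}$ and $\kappa=3^{2^r}\varepsilon$. There are a chain $0=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_M=\cZ$ and functions $a_1,\dots,a_M\colon\zo^r\to[Q]$ such that $\df_t(Z_i)\le\kappa$ for all $i,t$, and for all $i\ge1$ and all $s,a$,
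\begin{equation}\label{eq:step}
Z_{i-1}+(Z_i\cap F_{s,a})=
\begin{cases}
Z_i&\text{if }a\ge a_i(s),\\
Z_{i-1}&\text{if }a<a_i(s).
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Start with the chain $0\subseteq\cZ$, and process the questions $s$ one at a time. To process $s$, replace each step $Y\subseteq Y'$ by the $Q$ steps
\[
Y=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_Q=Y',\qquad Y_j=Y+(Y'\cap F_{s,j}).
\]
The step $Y_{j-1}\subseteq Y_j$ receives the answer $j$ to question $s$, and inherits the answers of the step it came from. All defects are initially at most $\varepsilon$. By~\eqref{eq:defect}, processing one question at most triples this bound.

To check~\eqref{eq:step}, let $j=a_i(s)$. Then $Y_{j-1}\subseteq Z_{i-1}\subseteq Z_i\subseteq Y_j$ for one of the steps created while processing $s$. If $a\ge j$, then $Z_i\subseteq Y+F_{s,a}\subseteq Z_{i-1}+F_{s,a}$, and intersecting with $Z_i$ gives the first case. If $a<j$, then $Z_i\cap F_{s,a}\subseteq Y'\cap F_{s,j-1}\subseteq Z_{i-1}$, which gives the second case.
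\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
Take the chain of Lemma~\ref{lem:refine}, and put
\[
d_i=\dim Z_i-\dim Z_{i-1},\qquad c_{i,t}(b)=\rk_{t,b}(Z_i)-\rk_{t,b}(Z_{i-1})\ge0.
\]
Then $\sum_bc_{i,t}(b)-d_i=\df_t(Z_i)-\df_t(Z_{i-1})$ has absolute value at most $\kappa$. Let $\pi_{i,t}$ be the distribution on $[Q]$ proportional to $c_{i,t}$, or any distribution if $c_{i,t}=0$. In both cases,
\begin{equation}\label{eq:normalize}
\sum_b|c_{i,t}(b)-d_i\pi_{i,t}(b)|\le\kappa.
\end{equation}
Choose $i$ with probability $d_i/N$. Set $\mathsf a=a_i$, and draw $\mathsf b(t)\sim\pi_{i,t}$ independently for each $t$.

Fix $s,t,a$, and let $F=F_{s,a}$ and $I=\{i:a_i(s)\le a\}$. Apply~\eqref{eq:submodular} to $Z_{i-1}$ and $Z_i\cap F$:
\[
\rk_{t,b}\bigl(Z_{i-1}+(Z_i\cap F)\bigr)-\rk_{t,b}(Z_{i-1})\le\rk_{t,b}(Z_i\cap F)-\rk_{t,b}(Z_{i-1}\cap F).
\]
By~\eqref{eq:step}, the left side is $c_{i,t}(b)$ for $i\in I$ and zero otherwise. The right side telescopes. The same computation holds with equality for dimension. Together with~\eqref{eq:flag}, this gives
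\[
\sum_{i\in I}c_{i,t}(b)\le\rk_{t,b}(F)\le n_{s,t}(\le a,b),\qquad
\sum_{i\in I}d_i=\dim F\ge\sum_bn_{s,t}(\le a,b)-\varepsilon.
\]
So the differences $n_{s,t}(\le a,b)-\sum_{i\in I}c_{i,t}(b)$ are nonnegative, and their sum over $b$ is at most $\varepsilon+M\kappa$. Also, $N\Pr[\mathsf a(s)\le a,\ \mathsf b(t)=b]=\sum_{i\in I}d_i\pi_{i,t}(b)$. By~\eqref{eq:normalize},
\[
\sum_b\bigl|\,n_{s,t}(\le a,b)-N\Pr[\mathsf a(s)\le a,\ \mathsf b(t)=b]\,\bigr|\le\varepsilon+2M\kappa.
\]
Taking differences between consecutive values of $a$ and summing over $a$ bounds the sum in the lemma by $2Q(\varepsilon+2M\kappa)$. This is $C'\delta N$ with $C'=4Q(1+2(3Q)^{2^r})$.
\end{proof}

\section{Applications}\label{sec:applications}

Section~\ref{subsec:gates} records two quick consequences about quantum and classical gate sets. Section~\ref{subsec:noise} proves the separation under noise.

\subsection{Other Gate Sets}\label{subsec:gates}

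For odd $p$, the circuits of~\cite{dOH26} use the Clifford gates, a qudit $T$ gate, and a two-level Hadamard gate. If we allow an exponentially small error, any one non-Clifford gate is enough.

\begin{corollary}
Let $U$ be a unitary on a fixed number of qudits that is not a Clifford unitary up to phase. Constant-depth circuits of Clifford gates and $U$ gates, with all qudits starting in $\ket0$, solve a search problem that obeys the bounds of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Let $\rho$ be the pure state $(U\otimes I)\ket\Phi$, with registers of the size on which $U$ acts. It suffices to show that $W_\rho$ takes a negative value. Gross~\cite{Gro06} proved that a pure state with a nonnegative Wigner function is a stabilizer state. Suppose that $\rho$ is one. It is maximally entangled, so no nontrivial element of its stabilizer group acts on the first register alone. By counting, for every $v$ some multiple of some $P_u\otimes P_v$ stabilizes it. This says that $P_uUP_v^\tp$ is a multiple of $U$. Hence $U$ normalizes the Weyl operators up to phases, a contradiction.
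\end{proof}

\begin{corollary}
Consider a circuit of depth $\Delta$ and size $S$ in which $G$ gates compute arbitrary Boolean functions and the rest are $\AC[p]$ gates. If it solves $\cR$ with constant probability, then $G\ge\Omega(n^{1/3}/(\log S)^\Delta)-O(1)$.
\end{corollary}

\begin{proof}
Replace the $G$ gates by constants in all $2^G$ ways. On each input, one of the resulting $\AC[p]$ circuits has the same output as the given circuit. Now apply Theorem~\ref{thm:main} and a union bound.
\end{proof}

\subsection{Noisy Circuits in the Plane}\label{subsec:noise}

Each preparation, gate, idle step, and measurement of a circuit is a \emph{location}. This includes the preparations of $\rho$. A \emph{fault pattern} assigns a Weyl operator to each location. The operator acts on the qudits of the location just after it, or just before it in the case of a measurement. A location is \emph{faulty} if its operator is not the identity. \emph{Local stochastic noise} of rate $\eta$ is a random fault pattern in which any $j$ given locations are all faulty with probability at most $\eta^j$. Its distribution may depend on the input.

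\begin{theorem}\label{thm:noise}
Let $p$ and $\rho$ be as in Theorem~\ref{thm:main}. There are a constant $\eta^*>0$ and, for infinitely many $n$, a search problem on a set of $n$-bit instances, such that:
\begin{enumerate}
\item A shallow Clifford circuit with ancilla $\rho$, acting on nearest neighbors in a planar grid of $n\cdot\polylog(n)$ qudits, solves every instance with probability at least $0.99$ under any local stochastic noise of rate at most $\eta^*$.
\item Every $\AC[p]$ circuit of depth $\Delta$ and size $S\ge n$ solves a uniformly random instance with probability at most $4\exp(-\Omega(n^{1/3}/(\log S)^{\Delta+O(1)}))$.
\end{enumerate}
\end{theorem}

Each copy of the Bell test contains only $O(1)$ copies of $\rho$, and $\cR$ tolerates a small constant fraction of spoiled tests. So we need not protect the preparation of $\rho$. It is enough to encode it with error $O(\eta)$ and to protect the long Clifford chains.

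For this we follow the plan of Caha, Koenig, and Paletta~\cite{CKP26}, who build on work of Harley and Koenig: concatenate a code on a line, and then turn time into a second dimension. We need a version for qudits and for non-stabilizer inputs, so we include a proof. It uses the standard methods of~\cite{Sho96,AB08,AGP06}.

\paragraph{Line circuits.}
A \emph{line circuit} acts on a row of sites, one qudit each. In each time step, the sites are partitioned into locations of the following kinds.
\begin{itemize}
\item A \emph{reset} discards one qudit and prepares $\ket0$ or $\ket+=p^{-1/2}\sum_j\ket j$.
\item A \emph{seed} discards $K$ adjacent qudits and prepares one of the states $\alpha_s$, $\beta_t^\tp$.
\item A \emph{gate} is an idle step on one site, or acts on two adjacent sites. A two-site gate is $\mathrm{SUM}^{\pm1}\colon\ket{i,j}\mapsto\ket{i,j\pm i}$ in either direction, a swap, or a swap controlled by an input bit.
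\item A \emph{measurement} measures one site in the computational or Fourier basis.
\end{itemize}
The first step consists of resets and seeds. The location after a measurement, if there is one, is a reset. Our circuit for $\cR$ can be written as a line circuit $\mathcal C_0$ of constant depth with $O(n)$ locations. Its $k$ copies occupy disjoint sites, and each has $2^{r+1}$ seeds.

\begin{lemma}[One Level of Encoding]\label{lem:level}
There is a constant $R$ such that every line circuit $\mathcal C$ of depth $T$ has a line circuit $\mathcal C'$ of depth at most $RT$, and a classical decoder, with the following properties.
\begin{enumerate}
\item Each location of $\mathcal C$ has a \emph{region} of at most $R$ locations of $\mathcal C'$. Each location of $\mathcal C'$ lies in at most two regions. The region of a seed contains exactly one seed, and other regions contain none.
\item Fix an input and a fault pattern of $\mathcal C'$. The decoded outcomes are distributed as the outcomes of $\mathcal C$ under some random fault pattern. In this pattern, a seed is faulty only if its region has a faulty location, and any other location is faulty only if its region has at least four.
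\item Each site of $\mathcal C$ becomes an interval of at most $R$ sites, its \emph{cell}. An outcome at site $j$ is decoded from the outcomes and control bits in the cells of the sites within distance $KT$ of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the planar surface code over $\F$ of distance $121$~\cite{BK98,BB07}. It is a CSS code with one logical qudit, and its checks have weight at most four and coefficients $\pm1$. A cell holds one code block and one auxiliary qudit.

We write Weyl errors on a block additively, as vectors $e$ with an $X$-part and a $Z$-part. Let $\cor(e)$ be an error with the same syndrome as $e$ whose two parts each have minimum weight, chosen as a function of the syndrome. Then $e-\cor(e)$ acts on the code as a logical Weyl operator, which we call $[e]$. Say that $e$ is \emph{$j$-close} to a logical operator $\Lambda$ if it differs in at most $j$ positions from an error with zero syndrome that acts as $\Lambda$. For $j\le60$ this implies $[e]=\Lambda$. The same holds for each of the two parts separately.

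\emph{Error correction.} A \emph{round} measures the checks of a block one after another. For each check, we reset the auxiliary qudit, move it along the cell by swaps, and couple it to the at most four qudits of the check by $\mathrm{SUM}^{\pm1}$ gates. We then move it back, measure it, and reset it. An error on the block does not spread during a round. One fault changes the error in at most six positions: two at the fault, and four through the auxiliary qudit.

A \emph{correction step} runs $16$ rounds. It finds the first four consecutive rounds that report the same syndrome, if there are any, and subtracts the error $\cor$ for that syndrome. For now we pretend that this subtraction is applied instantly and without noise.

Suppose that a correction step has at most three faults and incoming error $e$. Some four consecutive rounds are free of faults, so a syndrome is accepted. One of the four accepted rounds is free of faults. Let $e_1$ and $e_2$ be the errors created before and after that round. Each has weight at most $18$. The outgoing error is $e+e_1-\cor(e+e_1)+e_2$, so
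\begin{equation}\label{eq:ec}
\text{the outgoing error is $18$-close to }[e+e_1].
\end{equation}
This holds whatever the weight of $e$.

\emph{Gadgets.} We replace each location of $\mathcal C$ by a gadget on its cells.
\begin{itemize}
\item For a two-site gate, interleave the two blocks by swaps, apply the gate to corresponding qudits, and undo the interleaving. For an idle step, do nothing.
\item For a reset, reset all qudits of the cell to the same state, $\ket0$ or $\ket+$.
\item For a seed, prepare the same seed on $K$ adjacent sites and reset the other sites. Swap one seed qudit into each cell and encode it. A CSS encoder is an invertible linear map applied to the qudit and to copies of $\ket0$ and $\ket+$. It may be taken to have determinant one, so SUM gates and swaps implement it.
\item For a measurement, measure all qudits of the block in the same basis and reset them. The decoder subtracts the minimum-weight error for the observed syndrome and reads off the logical value.
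\end{itemize}
Every gadget except a measurement ends with a correction step on each of its cells. We insert idle steps, ahead of these correction steps, so that all gadgets take the same time. The region of a location is its gadget. For a gate or a measurement, the region also includes the correction steps immediately before the gadget. This proves the first item.

\emph{Logical faults.} Fix the input and the fault pattern. The state $\ket{0\cdots0}$ is a superposition of the encoded $\ket0$ under $Z$-type errors with distinct syndromes. Distinct syndromes give distinct reports in the next round, so these branches do not interfere. We may thus treat the block as an encoded $\ket0$ with a random $Z$-type error. Resets to $\ket+$ are symmetric. Condition on all these random errors.

Between gadgets, the state is now the encoding of the fault-free state of $\mathcal C$, with a fixed Weyl error on each block. Indeed, reported syndromes and corrections depend only on the errors. A decoded measurement equals the fault-free outcome, shifted by the relevant part of $[e]$, where $e$ is the error at the time of measurement.

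Define a fault pattern of $\mathcal C$ as follows. At a reset or seed, the fault is $[e_{\rm out}]$, taken blockwise. At a gate, it is $[e_{\rm out}]$ minus the image of $[e_{\rm in}]$ under the gate. At a measurement, it is $[e]-[e_{\rm in}]$. Under this pattern, the error accumulated on each wire of $\mathcal C$ is the class $[\cdot]$ of the error on the corresponding block. So the outcomes of $\mathcal C$ are distributed as the decoded outcomes of $\mathcal C'$.

A seed whose region has no faults has $e_{\rm out}=0$. Consider any other location whose region has at most three faults.
\begin{itemize}
\item For a gate, each incoming error is $18$-close to its class by~\eqref{eq:ec}. Just before the final correction step, each error is $(2\cdot18+2\cdot3)$-close to the image of the incoming classes. Since $42+18=60$, a second use of~\eqref{eq:ec} shows that the logical fault is trivial.
\item For a measurement, $e$ is $21$-close to $[e_{\rm in}]$, so the logical fault is trivial.
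\item For a reset to $\ket0$, the $X$-part of $e+e_1$ has weight at most $21$. So the logical fault is of $Z$-type. It fixes $\ket0$, and we delete it. Resets to $\ket+$ are symmetric.
\end{itemize}
This proves the second item for the circuit with corrections.

\emph{Removing the corrections.} The actual circuit $\mathcal C'$ does not apply the corrections. The decoder records them, propagates them through the later gates, forgets them at resets and seeds, and adjusts the later outcomes. All gates are Clifford gates, and Weyl operators commute up to phase. So the adjusted outcomes have the distribution analyzed above. In this computation, information passes between two cells only when their sites share a location of $\mathcal C$. It therefore travels at most $K$ cells per step of $\mathcal C$, which proves the third item.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
In this proof $n$ is the input length of $\cR$. Apply Lemma~\ref{lem:level} repeatedly to get $\mathcal C_0,\mathcal C_1,\dots,\mathcal C_H$, where $H=\lceil\log_2\log_2n\rceil+1$. The circuit $\mathcal C_H$ has depth $O(R^H)=\polylog(n)$. By the third item of the lemma, each decoded outcome of $\mathcal C_0$ depends on an interval of $O(HR^H)$ sites of $\mathcal C_H$. So it depends on $\polylog(n)$ outcomes and input bits.

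\emph{Noise on the line.} Let $\mathcal C_H$ suffer local stochastic noise of rate $\eta\le2^{-R-1}$, and mark its faulty locations. For $i<H$, mark a seed of $\mathcal C_i$ if its region has a marked location, and mark any other location if its region has at least four. By Lemma~\ref{lem:level}, the decoded output is distributed as that of $\mathcal C_0$ with faults only at marked locations.

We claim that any $j$ non-seed locations of $\mathcal C_i$ are all marked with probability at most $\eta_i^j$, where $\eta_H=\eta$ and $\eta_i=2^R\eta_{i+1}^2$. Their regions cover at most $Rj$ locations of $\mathcal C_{i+1}$, none of them seeds. Each is covered at most twice, so at least $2j$ of them must be marked. The claim follows by induction and a union bound over at most $2^{Rj}$ subsets.

Solving the recurrence gives $\eta_{H-i}\le\eta\cdot2^{1-2^i}$. Hence $\sum_i\eta_i\le2\eta$ and $\eta_0\le2\eta/n^2$. A seed of $\mathcal C_0$ corresponds to one seed at each level. It is marked only if the seed in $\mathcal C_H$ is faulty, or the region of one of these seeds has a marked non-seed location. This has probability at most $\eta+2R\eta$. So each copy of the Bell test contains a marked location with probability $O(\eta)$.

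If $\eta$ is a small enough constant, then by Markov's inequality, with probability at least $0.995$ at most $\gamma k/4$ copies contain a marked location. Fix such a fault pattern of $\mathcal C_0$. The scores are independent, and their average has mean at least $-\gamma/4$. By Hoeffding's inequality, the decoded output is invalid with probability at most $e^{-\gamma^2k/32}$. For large $n$, the total success probability is at least $0.99$.

\emph{From the line to the plane.} We make the depth constant by teleportation~\cite{GC99,TD04}. Use a grid with one column for each site of $\mathcal C_H$, and perform step $\tau$ of $\mathcal C_H$ in row $2\tau$. Whenever a gate or measurement of step $\tau$ acts on a site, prepare a maximally entangled pair in rows $2\tau-1$ and $2\tau$ of that column beforehand. Then perform all locations of $\mathcal C_H$ at once. Finally, for each prepared pair, Bell-measure rows $2\tau-2$ and $2\tau-1$ of its column. Seeds are made from $\ket0$ and $\rho$ by $O(1)$ Clifford gates. This circuit is planar and has constant depth.

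Given the Bell outcomes, it acts as $\mathcal C_H$ with known Weyl operators on the wires. The decoder propagates these and adjusts the outcomes. Each adjustment depends only on a light cone in $\mathcal C_H$, which has $\polylog(n)$ locations. A fault in an entangled pair or in a Bell measurement amounts to a Weyl error on the corresponding wire, and we charge it to the location that the wire leaves. Each location of $\mathcal C_H$ is then responsible for $O(1)$ planar locations, and these sets are disjoint. So planar noise of rate $\eta^*$ induces local stochastic noise of rate $O(\eta^*)$ on $\mathcal C_H$.

\emph{The problem.} As in~\cite{BGKT20,CKP26}, we make the decoder part of the problem. An instance is an input of $\cR$ with every bit repeated $\polylog(n)$ times, so that each controlled gate has its own copy. An output is valid if it decodes to a valid output of $\cR$. We have proved the first item.

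For the second item, feed the repeated input to the $\AC[p]$ circuit. As in the proof of Theorem~\ref{thm:main}, replace the circuit by polynomials of degree $d=O((\log S)^\Delta)$, losing a factor of two in the success probability. Each decoded symbol is a function of $\polylog(n)$ output symbols and input bits. Every function $\F^j\to\F$ is a polynomial of degree at most $(p-1)j$, so the decoded symbols have degree $d\cdot\polylog(n)$. Corollary~\ref{cor:poly} now gives the bound. The instance length differs from $n$ by a polylogarithmic factor, which is absorbed in $(\log S)^{O(1)}$.
\end{proof}

\begin{remark}
The proof never uses the state prepared at a marked seed. So a faulty preparation of $\rho$ may output any state, and $\rho$ may be produced by a noisy non-Clifford gate. For example, one gate prepares $(\ket1-\ket{-1})/\sqrt2$, whose Wigner function equals $-1/p$ at the origin. Theorem~\ref{thm:noise} therefore holds for ordinary noisy circuits over a finite gate set, with all qudits starting in $\ket0$.
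\end{remark}

\section{Open Problems}\label{sec:open}

We close with three questions.

\paragraph{Other moduli.}
We need the teleportation corrections to be linear over the field of the classical gates. Do shallow Clifford circuits on qubits solve a problem outside $\AC[3]$? Is there one noise-tolerant problem that is hard for $\AC[p]$ for all primes $p$ at once?

\paragraph{Better soundness.}
Our classical success probability is $\exp(-n^{1/3}/\polylog(n))$, because the degree of the conditioning event grows with the number of copies. A parallel repetition theorem for strategies of low cross degree that avoids this growth would allow shorter chains, and could give $\exp(-n^{1-o(1)})$.

\paragraph{Larger games.}
The constant in Theorem~\ref{thm:local} is exponential in the number of questions. Can it be made polynomial in the number of questions, or even in their length $r$?

\end{document}
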